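\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}
\newcommand{\FF}{\mathfrak F}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
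\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}

\title[Circle packings without a spectral gap]
{The local-global theorem for Kleinian circle packings without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuchs, Stange and Zhang that, in an
integral circle packing arising from a familial Kleinian group, all but
$O(N^{1-\eta})$ of the admissible integers up to $N$ are curvatures. The proof
is a variance computation. It uses no spectral gap, no strong approximation
theorem for thin groups, no infinite-volume counting theorem and no dissection
into arcs. Its deepest input is the classical bound for Kloosterman sums.
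The hypothesis of geometric finiteness is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Which integers are curvatures in a given integral circle packing? Graham,
Lagarias, Mallows, Wilks and Yan \cite{GLMWY} asked this for Apollonian
packings, and used unipotent elements to find $\gg N^{1/2}$ curvatures up to
$N$. Sarnak \cite{Sa} noticed that the circles tangent to a fixed circle give
the primitive values of a shifted binary quadratic form. Bourgain and Fuchs
\cite{BF} obtained positive density by bounding the overlaps between many such
forms. Building on \cite{Bo}, Bourgain and Kontorovich \cite{BK} then showed
that almost every integer allowed by congruences occurs, with a power saving,
and Zhang \cite{Zh} did the same for Apollonian $3$-packings. The exceptional
set can be infinite \cite{HKRS}.

Fuchs, Stange and Zhang \cite{FSZ} extended the density one theorem to the
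following class of groups. See \cite{RS} for a recent application.

\begin{defn}
Let $K=\QQ(\sqrt{-d})$, where $d$ is a positive integer. A group
$\cA\le\PSL_2(K)$ is \emph{familial} if its entries have bounded denominators
and it contains a principal congruence subgroup $\Gamma(L)$ of $\PSL_2(\ZZ)$.
\end{defn}

Let $M,M_1\in\PSL_2(K)$, and suppose that the circle $C=M_1\Rh$ is tangent to
$\Rh=\RR\cup\{\infty\}$. If $g$ has bottom row $(\alpha,\beta)$, the signed
curvature of $g\Rh$ is $2\Im(\bar\alpha\beta)$. Let $\cK\subset\ZZ$ be the set
of curvatures of the packing $M\cA C$, multiplied by a common factor that makes
them integers. The sign of this factor, or equivalently the orientation of $C$,
is chosen as in \cite[\S3]{FSZ}, so that the associated binary forms are
positive definite; see \eqref{eq:K}. An integer is \emph{admissible} if it is
congruent to an element of $\cK$ modulo every $q\ge1$.

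\begin{thm}\label{thm:main}
Let $\cA$ be a familial group that does not preserve $\Rh$. Then the admissible
integers form a union of residue classes to some modulus $L_0$. If $c_{M,\cA,C}$
is their density, there is an $\eta>0$, depending only on $M$, $\cA$ and $C$,
such that
\[
\#(\cK\cap[0,N])=c_{M,\cA,C}\,N+O(N^{1-\eta}).
\]
\end{thm}

This contains Theorem 1.6 and Corollary 1.4 of \cite{FSZ}. There $\cA$ is
assumed to be geometrically finite, of infinite covolume, and Zariski dense (in
$\PSL_2(\CC)$ as a real group). The last condition implies that $\cA$ does not
preserve $\Rh$, and the first two play no role here.

The proofs in \cite{BK,Zh,FSZ} apply the circle method to forms indexed by norm
balls in the group. They need these balls to equidistribute in congruence
classes and in real regions. This comes from expansion \cite{BV}, its extension
to $\cA$, its transfer to the Laplacian \cite{BGS}, and effective counting in
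infinite volume \cite{Vi}. Three changes let us do without all of this.

First, we ask nothing of a ball of radius $T$ except that it has
$\gg T^{2+\theta}$ elements for some $\theta>0$. This follows from ping-pong.

Second, we multiply the ball by a product of six unipotent one-parameter
subgroups. The shift of the form is then a polynomial in the parameters, and all
we need at a good prime $p$ is that this polynomial is not constant modulo $p$.
This is too weak to make the singular series converge absolutely, but it
suffices once the series is truncated as in Brun's sieve.

Third, we expand the variance directly. Each form is the norm form of $K$ on a
lattice. Two forms with different shifts therefore lead to a determinant
equation. Forms with equal shifts are controlled by the fact that a primitive
vector lies in just one sublattice of each index.

Much of the framework is borrowed. The shifted forms are those of
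\cite{Sa,FSZ}, and the dictionary between circles and lattices appears in
\cite{St}. Correlating two forms by means of a quaternary equation is the idea
of \cite{BF}, where an upper bound was enough; we carry it out in the manner of
Linnik's dispersion method \cite{Li}. The use of a family that is a product of
two sets, the truncated M\"obius inversion and the separate treatment of equal
shifts follow \cite{BK,FSZ}. Lemmas \ref{lem:growth}, \ref{lem:brun} and
\ref{lem:det} adapt classical arguments of Beardon \cite{Be}, Brun (see
\cite[Ch.~6]{IK}) and Estermann \cite{Es} (see also \cite{GG}), and we prove
them in full. We do not reprove the spectral gap theorem of \cite{FSZ} or the
explicit bound given there for $L_0$.

Apart from textbook facts such as Mertens' estimate, the divisor bound and
Hensel's lemma, we quote only Weil's bound \cite[Cor.~11.12]{IK}:
\begin{equation}\label{eq:weil}
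\Kl(r,s;k):=\sum_{aa'\equiv1\ (k)}e\Big(\frac{ra+sa'}{k}\Big)
\ll_\epsilon (r,s,k)^{1/2}k^{1/2+\epsilon}.
\end{equation}

\medskip
\noindent{\bf Notation:} We put $e(x)=e^{2\pi ix}$, $\cO=\ZZ[\sqrt{-d}]$ and
$\cO_p=\cO\otimes\ZZ_p$, and write $|z|^2=z\bar z$ in both rings. Measures are
normalized so that $\CC/\cO$ and $\cO_p$ have volume $1$. Vectors carry the
Euclidean norm and matrices the operator norm. The \emph{divisor bound} includes
the estimate $\#\{z\in\cO:|z|^2=n\}\ll n^\epsilon$ for $n\ge1$. Implied
constants may depend on $\epsilon$, on the packing, and on the base point fixed
in Section \ref{sec:forms}. Section \ref{sec:not} lists the main symbols.

\section{Integrality and congruence obstructions}\label{sec:int}

We replace $\cA$ by its preimage in $\SL_2(K)$. For a row $v=(\alpha,\beta)$ put
\[
\fd(v)=\frac{\Im(\bar\alpha\beta)}{\sqrt d},\qquad F(v)=|\alpha|^2+\fd(v).
\]
Thus $\fd(v)$ is the determinant of $\alpha,\beta$ in the basis $1,\sqrt{-d}$,
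and $\fd(vg)=\fd(v)\det g$ for real $g$.

The point where $C$ touches $\Rh$ is the double root of a rational binary
quadratic form, so it is rational. Moving it to $\infty$ and rescaling, we find
$g\in\GL_2(\QQ)$ with $C=g(\Rh+\sqrt{-d})$. Then
$M_1=g\sm{1&\sqrt{-d}\\0&1}g'$, where $g'$ is a complex multiple of a real
matrix. So the curvature of $M\gamma C$ is a fixed nonzero multiple of
$F((0,1)M\gamma g)$.

Replace $\cA$ by $g^{-1}\cA g$, which satisfies the same hypotheses with a new
$L$. Choose a nonzero integer multiple $M'$ of $Mg$ with
$M'\cA\subset\Mat_2(\cO)$. Then
\begin{equation}\label{eq:K}
\cK=\rho F(\cV),\qquad \cV=(0,1)M'\cA\subset\cO^2,
\end{equation}
and our sign convention is that $\rho>0$. The nonzero integer $D=\det M'$
satisfies
\begin{equation}\label{eq:unimod}
D\in\alpha\cO+\beta\cO\qquad\text{for all }(\alpha,\beta)\in\cV.
\end{equation}

Fix $g_0\in\cA$ with $g_0\Rh\ne\Rh$. Every point of $g_0\QQ$ is fixed by a
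nontrivial unipotent element of $\cA$, and at most two of these points lie on
$\Rh$.

\begin{lem}\label{lem:nil}
There are nilpotent matrices $Y_1,\dots,Y_6$, with $I+Y_i\in\cA$, that generate
a subgroup of finite index in $\fsl(\cO)$.
\end{lem}

\begin{proof}
The set of nilpotent $Y$ with $I+Y\in\cA$ is stable under multiplication by
integers and conjugation by $\cA$. Its $\QQ$-span contains $\fsl(\QQ)$, because
$\Gamma(L)\subset\cA$. It is strictly larger, because some unipotent element has
a nonreal fixed point. The quotient $\fsl(K)/\fsl(\QQ)\cong\fsl(\QQ)$ is
irreducible under $\Gamma(L)$, so the span is $\fsl(K)$. Choose a basis from the
set and clear denominators.
\end{proof}

For $t\in\ZZ^6$ put
\[
u(t)=(I+t_1Y_1)\cdots(I+t_6Y_6)\in\cA.
\]
Call a prime \emph{bad} if it is less than $100$, or divides $dLD$ or the index
in Lemma \ref{lem:nil}. The other primes are \emph{good}.

If the entries of a row $v$ generate a commutative ring $R$ as an ideal, then
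\begin{equation}\label{eq:onto}
v\,\fsl(R)=R^2.
\end{equation}
Indeed, this is clear for $(0,1)$, and $v$ lies in the $\SL_2(R)$-orbit of
$(0,1)$. We use this once for the good primes and once for the bad ones.

\begin{lem}\label{lem:poly}
For $v\in\cV$, the integer polynomial $t\mapsto\fd(vu(t))$ has degree at most
$12$ and is nonconstant modulo every good prime $p$.
\end{lem}

\begin{proof}
The degree bound is clear. By \eqref{eq:unimod} and \eqref{eq:onto}, the
derivative of $t\mapsto vu(t)$ at $0$ maps onto $(\cO/p\cO)^2$. The quadratic
form $\fd$ is nondegenerate modulo $p$ and $v\not\equiv0$, so the linear part of
the polynomial is nonzero modulo $p$.
\end{proof}

\begin{defn}
A \emph{base point} is a vector $v_0=(\alpha_0,\beta_0)\in\cV$ together with a
positive integer $W$, composed of bad primes, such that
\begin{equation}\label{eq:base}
\ord_pW>\ord_p\big(2L|\alpha_0|^2\fd(v_0)\big)\qquad\text{for all bad }p.
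\end{equation}
Its \emph{progression} is $F(v_0)+W^2\ZZ$.
\end{defn}

\begin{lem}\label{lem:cover}
The set $F(\cV)$ is covered by the progressions of finitely many base points.
\end{lem}

\begin{proof}
Let $\overline\cV$ be the closure of $\cV$ in $\prod_{p\text{ bad}}\cO_p^2$, and
let $v=(v_p)\in\overline\cV$. Property \eqref{eq:unimod} passes to the limit. By
\eqref{eq:onto} with $R=K\otimes\QQ_p$, the map $t\mapsto v_pu(t)$ is a
submersion at $0$. Since $vu(t)\in\overline\cV$ for all
$t\in\prod_{p\text{ bad}}\ZZ_p^6$, the set $\overline\cV$ contains a
neighbourhood of $v$.

The quaternary form $F$ is nondegenerate. Its level set through $v_p\ne0$ is
thus a geometrically irreducible quadric, smooth at $v_p$, in which every
$p$-adic neighbourhood of $v_p$ is Zariski dense. The polynomial
$|\alpha|^2\fd=|\alpha|^2(F-|\alpha|^2)$ does not vanish identically on this
quadric, since for any $\alpha\ne0$ we can solve for $\beta$. So we may move $v$
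within $\overline\cV$, keeping $F(v)$ fixed, until $|\alpha|^2\fd(v)$ is nonzero
at every bad prime.

Now choose $W$ satisfying \eqref{eq:base} for $v$, and then $v_0\in\cV$ with
$v_0\equiv v\pmod{W^2}$. This is a base point, and
$F(v)\equiv F(v_0)\pmod{W^2}$. The last congruence defines an open set, so the
lemma follows from the compactness of $F(\overline\cV)$.
\end{proof}

\section{Families of quadratic forms}\label{sec:forms}

Fix a base point, and let $\cV_0=\{v\in\cV:v\equiv v_0\pmod{W^2}\}$. For
$v=(\alpha,\beta)\in\cV_0$ we have $\fd(v)\equiv\fd(v_0)\pmod{W^2}$, so these
two integers have the same order at each bad prime. In particular
$\fd(v)\ne0$, and $\Lambda_v=\ZZ\alpha+\ZZ\beta$ has index $|\fd(v)|$ in $\cO$.
Put
\[
Z_{v,p}=\begin{cases}
\alpha_0+W\cO_p&\text{if $p$ is bad},\\
(\Lambda_v\otimes\ZZ_p)\setminus p\cO_p&\text{if $p$ is good},
\end{cases}
\qquad
Z_v=\{z\in\cO:z\in Z_{v,p}\text{ for all }p\}.
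\]

\begin{lem}\label{lem:rep}
If $v\in\cV_0$ and $z\in Z_v$, then $z\in\Lambda_v$ and
$|z|^2+\fd(v)\in F(\cV)$.
\end{lem}

\begin{proof}
For bad $p$, the inclusion $\fd(v)\cO\subset\Lambda_v$ and \eqref{eq:base} give
$Z_{v,p}\subset\alpha+pL(\Lambda_v\otimes\ZZ_p)$. Together with the conditions
at the good primes, this shows that $z=x\alpha+y\beta$ with coprime integers
$(x,y)\equiv(1,0)\pmod L$. Such a pair is the first column of some
$\gamma\in\Gamma(L)$, and $F(v\gamma)=|z|^2+\fd(v)$.
\end{proof}

By the \emph{local density} of $v$ at $p$ we mean the probability density on
$\ZZ_p$ of $|z|^2+\fd(v)$, where $z$ is uniformly distributed in $Z_{v,p}$.

\begin{lem}\label{lem:local}
Let $v\in\cV_0$ and $\fd=\fd(v)$.
\begin{enumerate}
\item The product of the local densities at the bad primes is
\[
J(n)=W_1\one\{n\equiv F(v_0)\ (\mathrm{mod}\ W_1)\},
\]
where $W_1$ divides $W^2$ and is independent of $v$.
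\item At a good prime the local density is $1+B_{v,p}(n)$, where $B_{v,p}$ has
mean zero, depends only on $v$ and $n$ modulo $p$, and satisfies
\begin{equation}\label{eq:B}
|B_{v,p}(n)|\le\begin{cases}2&\text{if }p\mid\fd(n-\fd),\\
2/p&\text{otherwise.}\end{cases}
\end{equation}
\item We have $\delta_v:=\prod_p\vol Z_{v,p}\gg|\fd|^{-1-\epsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be bad. The ideal $\Tr(\bar\alpha_0\cO_p)=p^{j_p}\ZZ_p$ contains
$2|\alpha_0|^2$, so $j_p<\ord_pW$. We have
\[
|\alpha_0+W\zeta|^2=|\alpha_0|^2+Wp^{j_p}
\big(p^{-j_p}\Tr(\bar\alpha_0\zeta)+Wp^{-j_p}|\zeta|^2\big).
\]
The bracket reduces modulo $p$ to a nonzero linear form in $\zeta$, so by
Hensel's lemma it is uniformly distributed in $\ZZ_p$. This gives (1) with
$W_1=W\prod p^{j_p}$.

Let $p$ be good and $p\nmid\fd$. Then $Z_{v,p}=\cO_p\setminus p\cO_p$ has volume
$1-p^{-2}$, and the gradient of the norm is nonzero modulo $p$ on it. Put
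$\chi=\big(\frac{-d}p\big)$. Among the nonzero elements of $\cO/p\cO$, each
nonzero norm occurs $p-\chi$ times and the norm $0$ occurs $(1+\chi)(p-1)$
times. The density is therefore
\[
\frac p{p+\chi}\big(1+\chi\one\{p\mid n-\fd\}\big).
\]

Let $p$ be good and $p\mid\fd$. The image of $\Lambda_v$ in $\cO/p\cO$ is
spanned over $\ZZ/p\ZZ$ by one element, which is a unit by \eqref{eq:unimod}. So
$Z_{v,p}$ has volume $|\fd|_p(1-1/p)$, and its norms lie in one square class of
$\ZZ_p^\times$, determined by $v$ modulo $p$. They are uniformly distributed in
that class, since $Z_{v,p}$ is invariant under $\ZZ_p^\times$. Adding $\fd$
preserves the class, so the density takes the values $0$ and $2p/(p-1)$.
Parts (2) and (3) follow.
\end{proof}

We set $B_{v,p}=0$ for bad $p$, and $B_{v,q}=\prod_{p\mid q}B_{v,p}$ for
squarefree $q$. Note that $|B_{v,q}|\le q$.

\section{Setup of the dispersion method}\label{sec:setup}

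Let $N$ be large. The other growing parameters are
\begin{equation}\label{eq:par}
\boxed{T=N^\nu,\qquad H=\lfloor T^{\theta/13}\rfloor,\qquad Q=H^{1/(5A)}.}
\end{equation}
Here $\theta\in(0,1]$ and $A\ge1$ are the constants of Lemmas \ref{lem:growth}
and \ref{lem:brun}, and $\nu\in(0,1/8)$ is a small constant chosen in Section
\ref{sec:var}. Let
\[
\cB=\{v\in\cV_0:\|v\|\le T\},\qquad
\FF=\{v_1u(W^2t):v_1\in\cB,\ t\in\{1,\dots,H\}^6\}.
\]
We write $\EE$ and $\PP$ for the average and the probability over $v\in\FF$,
counted with multiplicity. Every $v\in\FF$ lies in $\cV_0$ and satisfies
$\|v\|\ll TH^6$, so $|\fd(v)|\ll T^4$.

Lemma \ref{lem:brun} provides a set $\cD$ of squarefree integers up to $Q^A$
that contains all those up to $Q$. We define a normalized representation number
and its expected value by
\[
\cR_v(n)=\frac{\sqrt d}{\pi\delta_v}\#\{z\in Z_v:|z|^2+\fd(v)=n\},\qquad
\cM_v(n)=J(n)\sum_{q\in\cD}B_{v,q}(n).
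\]
Put $\cR=\EE\,\cR_v$ and $\cM=\EE\,\cM_v$. In Sections \ref{sec:mainterm} and
\ref{sec:var} we prove the following two estimates.

\begin{thm}\label{thm:M}
If $n\equiv F(v_0)\pmod{W^2}$, then $\cM(n)\gg(\log N)^{-100}$.
\end{thm}

\begin{thm}\label{thm:V}
We have $\sum_{N\le n\le2N}|\cR(n)-\cM(n)|^2\ll N^{1+\epsilon}Q^{-1/4}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n\notin F(\cV)$, then $\cR(n)=0$ by Lemma \ref{lem:rep}. By the two
theorems, the progression of our base point contains
$O(N^{1+\epsilon}Q^{-1/4})=O(N^{1-\eta})$ such $n$ in $[N,2N]$, for some
$\eta>0$. In particular $F(\cV)\neq\{0\}$, so $\rho$ is rational.

Let $\mathcal U$ be $\rho$ times the union of the progressions in Lemma
\ref{lem:cover}, and let $L_0$ be a positive integer period of $\mathcal U$. Then
$\cK\subset\mathcal U$. Summing over dyadic intervals and over the base points,
we see that all but $O(N^{1-\eta})$ elements of $\mathcal U\cap[0,N]$ lie in
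$\cK$.

It remains to see that $\mathcal U$ is the set of admissible integers. An
admissible integer is congruent modulo $L_0$ to an element of $\cK$, so it lies
in $\mathcal U$. Conversely, if $n\in\mathcal U$ and $q\ge1$, then
$n+qL_0\ZZ\subset\mathcal U$ has positive density and so meets $\cK$. Hence $n$
is an admissible integer.
\end{proof}

\section{Preliminary lemmata}

The first two lemmas show that $\FF$ is large and that its shifts are not
concentrated. The third constructs $\cD$.

\begin{lem}\label{lem:growth}
There is a $\theta\in(0,1]$ such that $\#\cB\gg T^{2+\theta}$ for all large $T$.
\end{lem}

\begin{proof}
The group $\Gamma=\Gamma(W^2)\le\SL_2(\ZZ)$ lies in $\cA$ and acts freely and
properly discontinuously on $\CC\setminus\RR$. Put $\xi_0=-\beta_0/\alpha_0$.
The closed set $\Rh\cup\Gamma\xi_0$ meets the circle $g_0\Rh$ in a countable
set, so it omits some $\xi\in g_0\QQ$. Take a disc $\Omega$ about $\xi$ whose
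$\Gamma$-translates are pairwise disjoint and do not contain $\xi_0$. A suitable
power $g$ of a unipotent element of $\cA$ fixing $\xi$ lies in
$I+W^2\Mat_2(\cO)$ and maps the complement $\Omega^c$ into $\Omega$.

For $\gamma\in\Gamma\setminus\{I\}$, the element $\gamma g$ maps $\Omega^c$ into
$\gamma\Omega\subset\Omega^c$. Hence distinct words in the letters $\gamma g$
(without inverses) send $\xi_0$ to distinct points: the disc containing the image
determines the first letter, and so on. If $s$ is such a word and
$v_0s^{-1}=(\alpha,\beta)$, then $-\beta/\alpha=s\xi_0$. So the vectors
$v_0s^{-1}\in\cV_0$ are distinct, and they have norm at most $\|v_0\|\|s\|$.

Every primitive vector of $\ZZ^2$ is a column of a matrix in $\SL_2(\ZZ)$ of
comparable norm. Thus $\sum\|\gamma\|^{-2}$ diverges over $\SL_2(\ZZ)$, and hence
over the finite-index subgroup $\Gamma$. We can therefore choose a finite set
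$S$ of letters, of norm at least $2$, and then $\theta\in(0,1]$, such that
$\sum_{s\in S}\|s\|^{-2-\theta}\ge1$.

Let $f(x)$ count the words in $S$, including the empty word, whose letters have
norms with product at most $x$. Put $x_0=\max_{s\in S}\|s\|$. Then $f(x)\ge1$
for $1\le x\le x_0$, and $f(x)\ge\sum_{s\in S}f(x/\|s\|)$ for $x>x_0$. By
induction $f(x)\ge(x/x_0)^{2+\theta}$ for all $x\ge1$.
\end{proof}

We shall use the elementary Schwartz--Zippel bound: a nonzero polynomial of
degree at most $12$ in six variables over a field vanishes on at most a
proportion $12/\#S$ of any grid $S^6$. Write $(k,k')_*$ for the product of the
good primes that divide both $k$ and $k'$.

\begin{lem}\label{lem:shift}
For every integer $k$ with $0<|k|\le N$,
\[
\PP\big(\fd(v)=k\big)\le 12/H,\qquad
\PP\big((\fd(v),k)_*>Q^{1/2}\big)\ll N^\epsilon Q^{-1/2}.
\]
\end{lem}

\begin{proof}
Fix $v_1\in\cB$ and let $t$ vary. Lemma \ref{lem:poly} gives the first bound,
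and also $\PP(p\mid\fd(v))\le12/H$ for good primes $p>H$. If $r\le H$ is a
product of $j$ distinct good primes, the same lemma and the Chinese remainder
theorem give $\PP(r\mid\fd(v))\le2^6\,12^j/r\ll N^\epsilon/r$.

If $(\fd(v),k)_*>Q^{1/2}$, then this number has a divisor $r>Q^{1/2}$ that is
either prime or at most $Q$. Since $r\mid k$, there are $O(N^\epsilon)$
possibilities for $r$, and the second bound follows.
\end{proof}

\begin{lem}\label{lem:brun}
There is an absolute constant $A\ge1$ with the following property. For each
$Q\ge2$ there is a set $\cD$ of squarefree integers up to $Q^A$, containing all
those up to $Q$, such that
\[
\sum_{q\in\cD}b(q)\gg(\log Q)^{-100}
\]
uniformly for real multiplicative functions $b$ with $|b(p)|\le\min(1/2,50/p)$.
\end{lem}

\begin{proof}
Fix a large integer $k$ and put $y_j=Q^{2^{1-j/k}}$. Consider the integers
$q=p_1\cdots p_r$ with $Q\ge p_1>\dots>p_r$. Call $j$ a \emph{stop} of $q$ if
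$p_j>y_j$ and $p_1\cdots p_j>Q$; this forces $j>k$. Let $\cD$ consist of the $q$
with no stop. It contains every squarefree $q\le Q$, and its elements are at most
$Q\prod_{j\ge1}y_j=:Q^A$.

Let $\Pi=\prod_{p\le Q}(1+b(p))$. Expanding the product and sorting the
$q\notin\cD$ by their first stop, we get
\[
\Big|\Pi-\sum_{q\in\cD}b(q)\Big|\le\sum_{j>k}\ \sum_{y_j<p_j<\dots<p_1\le Q}
|b(p_1\cdots p_j)|\prod_{p<p_j}(1+b(p)).
\]
By Mertens' estimate, $S_j=\sum_{y_j<p\le Q}|b(p)|\le cj/k$ for $j>k$, with $c$
absolute. Since $1+b(p)\ge e^{-2|b(p)|}$, the last product is at most
$\Pi e^{2S_j}$. So the right side is at most
\[
\Pi\sum_{j>k}e^{2S_j}\frac{S_j^j}{j!}
\le\Pi\sum_{j>k}\Big(\frac ck\,e^{1+2c/k}\Big)^j\le\frac\Pi2
\]
when $k$ is large enough. Finally
$\Pi\ge\exp(-100\sum_{p\le Q}1/p)\gg(\log Q)^{-100}$.
\end{proof}

\section{Main term analysis}\label{sec:mainterm}

The average over $t$ alone makes the main term positive.

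\begin{proof}[Proof of Theorem \ref{thm:M}]
Fix $n$ and $v_1\in\cB$, and write $v(t)=v_1u(W^2t)$. For squarefree $q$, the
function $t\mapsto B_{v(t),q}(n)$ is periodic modulo $q$. Let $b(q)$ be its mean.
By the Chinese remainder theorem $b$ is multiplicative.

For bad $p$ we have $b(p)=0$. For good $p$, Lemma \ref{lem:poly} shows that
$\fd(v(t))$ is congruent to $0$ or $n$ for at most a proportion $24/p$ of the
classes $t$ modulo $p$. So \eqref{eq:B} gives
\[
|b(p)|\le\frac2p+2\cdot\frac{24}p=\frac{50}p\le\frac12.
\]
The average of $B_{v(t),q}(n)$ over $\{1,\dots,H\}^6$ is $b(q)+O(q^2/H)$. Since
$J(n)=W_1$, the average of $\cM_{v(t)}(n)$ is
\[
W_1\sum_{q\in\cD}b(q)+O(Q^{3A}/H)\gg(\log N)^{-100},
\]
by Lemma \ref{lem:brun} and \eqref{eq:par}. Now average over $v_1$.
\end{proof}

\section{The variance}\label{sec:var}

Fix a smooth function $w\ge0$ of integral $1$, supported in $[1/2,3]$ and
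positive on $[1,2]$. Put
\[
\langle f_1,f_2\rangle=\frac1N\sum_nw(n/N)f_1(n)f_2(n),\qquad
\cE_v=\cR_v-\cM_v.
\]
To prove Theorem \ref{thm:V} it suffices to show that, for independent
$v,v'\in\FF$,
\begin{equation}\label{eq:goal}
\EE\,\langle\cE_v,\cE_{v'}\rangle\ll N^\epsilon Q^{-1/4}.
\end{equation}
Part I below treats the pairs with $\fd(v)\ne\fd(v')$, and part II the others.

We call a quantity \emph{negligible} if it is $O(T^{O(1)}N^{-c})$, where the
exponents are absolute and $c>0$. We choose $\nu$ so small that the negligible
terms below are all $O(1/T)$. Thus any polynomial dependence on the coefficients
of the forms is acceptable.

\subsection{A lemma on the determinant equation}

For $\mathbf z=(z,z')$ put $\Delta(\mathbf z)=|z|^2-|z'|^2$. For a function
$\Phi$ on $\CC^2$ and a compact open set $E\subset\cO_p^2$, define
\[
\sigma_\infty(\Phi)=\lim_{\lambda\to0^+}\frac1{2\lambda}
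\int_{|\Delta|<\lambda}\Phi,\qquad
\sigma_p(h,E)=\lim_{j\to\infty}p^j
\vol\{\mathbf z\in E:\Delta(\mathbf z)\equiv h\ (p^j)\}.
\]

\begin{lem}\label{lem:det}
Fix $\Phi\in C_c^\infty(\CC^2\setminus\{0\})$. Let $h\ne0$ and $m\ge1$ be
integers, and for each $p$ let $E_p\subset\cO_p^2$ be a union of cosets of
$m\cO_p^2$. Then for $X\ge2$,
\[
\sum_{\substack{\mathbf z\in\cO^2\cap\prod E_p\\ \Delta(\mathbf z)=h}}
\Phi(\mathbf z/X)=X^2\sigma_\infty(\Phi)\prod_p\sigma_p(h,E_p)
+O\big((m|h|)^{O(1)}X^{15/8+\epsilon}\big).
\]
Moreover $\prod_p\sigma_p(h,\cO_p^2)\ll|h|$.
\end{lem}

\begin{proof}
In this proof $\lesssim$ hides a factor $O((m|h|)^{O(1)}X^\epsilon)$.

\emph{Step 1: reduction to $\Gamma(m)$.} The substitution
\[
(x+y\sqrt{-d},\ x'+y'\sqrt{-d})\longmapsto
\begin{pmatrix}x+x'&d(y'-y)\\y+y'&x-x'\end{pmatrix}
\]
turns $\Delta$ into the determinant, and classes modulo $m$ into unions of
classes modulo $2dm$. Its real and $p$-adic Jacobians cancel by the product
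formula. So we may work with the determinant on $\Mat_2(\ZZ)$, and assume
$m\ge2$.

Over $\ZZ$ and over $\prod_p\ZZ_p$ alike, the left $\SL_2$-orbits of matrices of
determinant $h$ correspond, by taking row spans, to the sublattices of $\ZZ^2$ of
index $|h|$. There are at most $h^2$ of these. Use Hermite normal forms for them,
and lift each element of $\SL_2(\ZZ/m\ZZ)$ to an element of $\SL_2(\ZZ)$ of norm
$m^{O(1)}$. This splits the integer matrices of determinant $h$ into
$\lesssim1$ orbits $\Gamma(m)g$ with $\|g\|\lesssim1$. The same $g$ represent the
orbits of the closure of $\Gamma(m)$ over $\prod_p\ZZ_p$, and each orbit lies in
one class modulo $m$.

Right multiplication by $g$ has Jacobian $h^2$ and multiplies determinants by
$h$. So $\Psi(x)=\Phi(xg)$ has $\sigma_\infty(\Psi)=\sigma_\infty(\Phi)/|h|$. For
the same reason the product of the $p$-adic densities of the orbit of $g$ is
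$\mathfrak c/|h|$, where
\[
\mathfrak c=\prod_p\sigma_p\big(1,I+m\Mat_2(\ZZ_p)\big)
=m^{-3}\prod_{p\nmid m}(1-p^{-2}).
\]
There are at most $m^3h^2$ orbits, which proves the last assertion. For the first
it remains to show that
\begin{equation}\label{eq:Gamma}
\sum_{\gamma\in\Gamma(m)}\Psi(\gamma/X)-\mathfrak cX^2\sigma_\infty(\Psi)
\lesssim X^{15/8}.
\end{equation}
Here the radius of the support of $\Psi$ and its derivatives of order at most $3$
are $\lesssim1$.

\emph{Step 2: Poisson summation.} Write $\gamma=\sm{a&b\\c&a'}$. As
$aa'=1+bc\ne0$, the divisor bound shows that the terms with $|c|\le X^{7/8}$
contribute $\lesssim X^{15/8}$. Now fix a multiple $c$ of $m$ with
$X^{7/8}<|c|\lesssim X$, and put $k=m|c|$ and $\tau=c/X$. The conditions on
$a,a'$ are $aa'\equiv1\pmod k$ and $a\equiv1\pmod m$.

Replacing $b=(aa'-1)/c$ by $aa'/c$ changes each weight by $\lesssim X^{-15/8}$,
and so changes the whole sum by $\lesssim X^{9/8}$. The weight becomes
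$\psi_\tau(a/X,a'/X)$, where
\[
\psi_\tau(x,y)=\Psi\begin{pmatrix}x&xy/\tau\\ \tau&y\end{pmatrix}.
\]
Three integrations by parts give
$\widehat\psi_\tau(\xi)\lesssim X^{3/8}\|\xi\|^{-3}$. Detect the condition
$a\equiv1\pmod m$ by additive characters. By Poisson summation, the sum over
$a,a'$ is
\[
\frac{X^2}{k^2}\sum_{r,s\in\ZZ}
\widehat\psi_\tau\Big(\frac{Xr}k,\frac{Xs}k\Big)\,
\frac1m\sum_{j\ (m)}e(-j/m)\Kl(r+j|c|,s;k).
\]
The greatest common divisor $(r+j|c|,s,k)$ divides $mr$ and $s$. So by
\eqref{eq:weil} the terms with $(r,s)\ne(0,0)$ contribute
\[
\lesssim X^{3/8}\,\frac kX\,k^{1/2}\sum_{(r,s)\ne(0,0)}\|(r,s)\|^{-5/2}
\lesssim X^{7/8}.
\]
Their sum over $c$ is $\lesssim X^{15/8}$.

\emph{Step 3: the zero frequency.} There are $\varphi(k)/\varphi(m)$ permitted
pairs $(a,a')$ modulo $k$. The term $r=s=0$ is therefore $Xm^{-2}f(c)G(c/X)$,
where
\[
f(c)=\sum_{l\mid c,\ (l,m)=1}\frac{\mu(l)}l,\qquad
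G(\tau)=\frac1{|\tau|}\iint\psi_\tau(x,y)\,dx\,dy.
\]
Interchanging the sums gives
$m^{-2}\sum_{0<c\le x,\ m\mid c}f(c)=\mathfrak cx+O(\log(x+2))$. Also
$G,G'\lesssim X^{3/8}$ for $|\tau|\ge X^{-1/8}$. By partial summation, the zero
frequencies add up to
\[
\mathfrak cX^2\int_{|\tau|>X^{-1/8}}G(\tau)\,d\tau
\]
with an error $\lesssim X^{11/8}$. On the support of $\psi_\tau$ we have
$|x|,|y|\lesssim1$ and $|xy|\lesssim|\tau|$, so
$G(\tau)\lesssim\log(2/|\tau|)$ for $0<|\tau|\le1$. Extending the integral to
$\RR$ thus costs $\lesssim X^{15/8}$. Finally
$\int_\RR G=\sigma_\infty(\Psi)$, because $\partial\det/\partial b=-c$. This
proves \eqref{eq:Gamma}.
\end{proof}

\subsection{Variance analysis, part I}

Let $v,v'\in\FF$ have shifts $\fd=\fd(v)$ and $\fd'=\fd(v')$, and suppose that
$h=\fd'-\fd\ne0$. For squarefree $q$, let $\kappa_q$ be the mean of
$B_{v,q}(n)B_{v',q}(n)$ over $n$ modulo $q$. It is multiplicative in $q$, and
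\eqref{eq:B} gives
\begin{equation}\label{eq:kappa}
|\kappa_p|\le\begin{cases}
12/p^2&\text{if }p\nmid\fd\fd'h,\\
8/p&\text{if }p\nmid(\fd,\fd')_*,\\
4&\text{always.}\end{cases}
\end{equation}

\begin{lem}\label{lem:corr}
Up to a negligible error,
$\langle\cE_v,\cE_{v'}\rangle=W_1\sum_{q\notin\cD}\kappa_q$, where $q$ runs over
squarefree integers. Also $\langle\cR_v,1\rangle\ll1$ for every $v\in\FF$.
\end{lem}

\begin{proof}
We expand the inner product into four terms.

The term $\langle\cR_v,\cR_{v'}\rangle$ is a weighted count of the pairs
$(z,z')\in Z_v\times Z_{v'}$ with $\Delta(z,z')=h$. The relevant pairs have
$|z|^2,|z'|^2\asymp N$, and there are $O(N^{1+\epsilon})$ of them. With
negligible error we may therefore replace the weight $w((|z|^2+\fd)/N)$ by
$\Phi((z,z')/\sqrt N)$, where
\[
\Phi(z,z')=w\big(\tfrac12(|z|^2+|z'|^2)\big),\qquad
\sigma_\infty(\Phi)=\pi^2/d.
\]
Let $r,r'$ run over squarefree products of good primes. By M\"obius inversion,
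\[
\one_{Z_v}=\sum_r\mu(r)\one_{Z_v(r)},\qquad
Z_v(r)=\Lambda_v\cap(\alpha_0+W\cO)\cap r\cO.
\]
By Lemma \ref{lem:det}, the weighted count over $Z_v(r)\times Z_{v'}(r')$ is
\[
\frac{\pi^2}dN\,\mathfrak s(r,r')+O\big((Trr')^{O(1)}N^{15/16+\epsilon}\big),
\]
where $\mathfrak s(r,r')$ is the corresponding product of $p$-adic densities. We
use this for $r,r'\le U=N^c$, with $c>0$ a sufficiently small absolute constant.

Both tails are negligible. In the count, each $r$ allows $O(N/r^2)$ values of
$z$, and each $z$ allows $O(N^\epsilon)$ pairs $(z',r')$. By symmetry, the terms
with $\max(r,r')>U$ total $O(N^{1+\epsilon}/U)$. For the densities, let
$p\nmid h$ be good. The congruence $\Delta\equiv h\pmod p$ has $p^3-p$ solutions,
all nonsingular. At most $p+1$ of them have $z\equiv0$, and likewise for $z'$.
With the last assertion of Lemma \ref{lem:det}, this gives
\[
\mathfrak s(r,r')\ll|h|\prod_{p\mid rr',\ p\nmid h}\frac2{p^2}
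\ll|h|^3\operatorname{lcm}(r,r')^{-2+\epsilon}.
\]
The sum of this over $\max(r,r')>U$ is $O(|h|^3U^{-1/2})$.

The complete sum factors over the primes. The equation $\Delta=h$ says that
$|z|^2+\fd=|z'|^2+\fd'$, so $\sigma_p(h,Z_{v,p}\times Z_{v',p})$ is
$\vol Z_{v,p}\vol Z_{v',p}$ times the integral of the product of the two local
densities. By Lemma \ref{lem:local},
\[
\sum_{r,r'}\mu(r)\mu(r')\mathfrak s(r,r')
=\prod_p\sigma_p(h,Z_{v,p}\times Z_{v',p})
=\delta_v\delta_{v'}W_1\prod_p(1+\kappa_p).
\]
Since $\delta_v^{-1},\delta_{v'}^{-1}\ll T^{O(1)}$, we conclude that
$\langle\cR_v,\cR_{v'}\rangle=W_1\sum_q\kappa_q$ up to a negligible error.

Next, let $f$ be a periodic function whose period and maximum modulus are $O(T)$.
We evaluate $\langle\cR_v,f\rangle$ by the same inversion, now counting points
$z$ of the plane in residue classes. The terms $r\le U$ have total error
$O((TU)^{O(1)}N^{-1/2})$, and the tails are $O(T^{O(1)}/U)$. So, up to a
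negligible error, $\langle\cR_v,f\rangle$ is the mean of $f(|z|^2+\fd)$ over
$z\in\prod_pZ_{v,p}$. Taking $f=1$ gives the second assertion. For
$f=JB_{v',q}$ with $q\in\cD$, the mean is $W_1\kappa_q$ by Lemma
\ref{lem:local}.

Finally, the periodic function $J^2B_{v,q}B_{v',q'}$ has mean $W_1\kappa_q$ if
$q=q'$, and mean $0$ otherwise. Hence each of $\langle\cR_v,\cM_{v'}\rangle$,
$\langle\cM_v,\cR_{v'}\rangle$ and $\langle\cM_v,\cM_{v'}\rangle$ equals
$W_1\sum_{q\in\cD}\kappa_q$ up to a negligible error.
\end{proof}

Every squarefree $q\notin\cD$ exceeds $Q$. So for $s=0$ and for $s=1/2$,
\eqref{eq:kappa} gives
\[
\sum_{q\notin\cD}|\kappa_q|\le Q^{-s}\prod_p(1+p^s|\kappa_p|)
\ll N^\epsilon\Big(\frac{(\fd,\fd')_*}Q\Big)^s.
\]
We take $s=1/2$ when $(\fd,\fd')_*\le Q^{1/2}$. Otherwise we take $s=0$; by Lemma
\ref{lem:shift} this case has probability $O(N^\epsilon Q^{-1/2})$. The pairs
with $\fd\ne\fd'$ therefore contribute $O(N^\epsilon Q^{-1/4})$ to
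\eqref{eq:goal}.

\subsection{Variance analysis, part II}

For $k\ne0$ put
\[
\cR^{(k)}=\EE\big[\one\{\fd(v)=k\}\cR_v\big],\qquad
\cM^{(k)}=\EE\big[\one\{\fd(v)=k\}\cM_v\big].
\]
The pairs with equal shifts contribute to \eqref{eq:goal} the amount
\begin{equation}\label{eq:diag}
\sum_k\langle\cR^{(k)}-\cM^{(k)},\cR^{(k)}-\cM^{(k)}\rangle
\le2\sum_k\langle\cR^{(k)},\cR^{(k)}\rangle
+2\sum_k\langle\cM^{(k)},\cM^{(k)}\rangle.
\end{equation}
The next lemma is the only place where the size of $\cB$ matters.

\begin{lem}\label{lem:sup}
For all $k\ne0$ and $N/2\le n\le3N$, we have $\cR^{(k)}(n)\ll N^\epsilon/H$.
\end{lem}

\begin{proof}
We may assume $|k|\ll T^4$. Let $T_1\ll TH^6$ bound the norms of the vectors in
$\FF$. We count the distinct pairs $(z,v)$ with $v\in\FF$, $\fd(v)=k$, $z\in Z_v$
and $|z|^2=n-k$. There are $O(N^\epsilon)$ choices of $z$.

Given $z$, let $l$ be the largest integer with $z\in l\cO$. No good prime divides
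$l$. Since $z\equiv\alpha_0\pmod W$, condition \eqref{eq:base} then forces
$l\mid W$. The group $\cO/\ZZ z\cong\ZZ\times\ZZ/l\ZZ$ has at most $l^2$
subgroups of any given finite index. So there are $O(1)$ choices of $\Lambda_v$.

Given the lattice, $v$ is a basis of it contained in the disc of radius $T_1$.
Tiling the plane by the parallelogram of one such basis shows that the disc
contains $O(T_1^2/|k|)$ lattice points. The longer vector of a basis determines
the shorter up to $O(1)$ choices. So there are $O(T_1^2/|k|)$ choices of $v$.

Each vector has probability at most $1/\#\cB$, because $v_1\mapsto v_1u(W^2t)$ is
injective for fixed $t$. Also $\delta_v^{-1}\ll N^\epsilon|k|$. By Lemma
\ref{lem:growth} and \eqref{eq:par},
\[
\cR^{(k)}(n)\ll\frac{N^\epsilon|k|}{\#\cB}\cdot\frac{T_1^2}{|k|}
\ll N^\epsilon H^{12}T^{-\theta}\le N^\epsilon/H.\qedhere
\]
\end{proof}

By Lemmas \ref{lem:sup} and \ref{lem:corr}, the first sum on the right of
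\eqref{eq:diag} is $\ll N^\epsilon H^{-1}\langle\cR,1\rangle\ll N^\epsilon/H$.
Since $\cM_v\ll Q^{2A}$, Lemma \ref{lem:shift} shows that the second is
\[
\ll Q^{4A}\sum_k\PP(\fd(v)=k)^2\ll Q^{4A}/H\le1/Q.
\]
Together with part I, this proves \eqref{eq:goal}. Theorem \ref{thm:V} follows,
and the proof of Theorem \ref{thm:main} is complete.

\section{Notations}\label{sec:not}

\begin{center}
\begin{tabular}{lll}
$\fd(v)$, $F(v)$ & the shift and the curvature attached to a row $v$
 & \S\ref{sec:int}\\
$\cV$, $u(t)$ & the orbit of rows; a product of six unipotents & \S\ref{sec:int}\\
$v_0$, $W$ & a base point and its modulus & \S\ref{sec:int}\\
$\Lambda_v$, $Z_v$, $\delta_v$ & the lattice of $v$; the points used; their density
 & \S\ref{sec:forms}\\
$J$, $1+B_{v,p}$ & local densities at bad and at good primes & \S\ref{sec:forms}\\
$T$, $H$, $Q$ & small powers of $N$ & \S\ref{sec:setup}\\
$\cB$, $\FF$, $\cD$ & the ball; the family; the set of moduli & \S\ref{sec:setup}\\
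$\cR_v$, $\cM_v$ & the representation number and its main term & \S\ref{sec:setup}\\
$\cE_v$, $\kappa_q$ & the error $\cR_v-\cM_v$; the mean of $B_{v,q}B_{v',q}$
 & \S\ref{sec:var}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Be} A. F. Beardon, \emph{The exponent of convergence of Poincar\'e
series}, Proc. London Math. Soc. 18 (1968).

\bibitem{Bo} J. Bourgain, \emph{Integral Apollonian circle packings and prime
curvatures}, J. Anal. Math. 118 (2012); arXiv:1105.5127.

\bibitem{BF} J. Bourgain and E. Fuchs, \emph{A proof of the positive density
conjecture for integer Apollonian circle packings}, J. Amer. Math. Soc. 24
(2011); arXiv:1001.3894.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Generalization of
Selberg's $3/16$ theorem and affine sieve}, Acta Math. 207 (2011).

\bibitem{BK} J. Bourgain and A. Kontorovich, \emph{On the local-global conjecture
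for integral Apollonian gaskets}, with an appendix by P. Varj\'u, Invent. Math.
196 (2014); arXiv:1205.4416.

\bibitem{BV} J. Bourgain and P. Varj\'u, \emph{Expansion in $\SL_d(\ZZ/q\ZZ)$,
$q$ arbitrary}, Invent. Math. 188 (2012).

\bibitem{Es} T. Estermann, \emph{\"Uber die Darstellungen einer Zahl als
Differenz von zwei Produkten}, J. Reine Angew. Math. 164 (1931).

\bibitem{FSZ} E. Fuchs, K. E. Stange and X. Zhang, \emph{Local-global principles
in circle packings}, Compos. Math. 155 (2019); arXiv:1707.06708.

\bibitem{GG} S. Ganguly and R. Guria, \emph{Distribution of integer points on
determinant surfaces and a mod-$p$ analogue}, arXiv:2508.14793.

\bibitem{GLMWY} R. Graham, J. Lagarias, C. Mallows, A. Wilks and C. Yan,
\emph{Apollonian circle packings: number theory}, J. Number Theory 100 (2003).

\bibitem{HKRS} S. Haag, C. Kertzer, J. Rickards and K. E. Stange, \emph{The
local-global conjecture for Apollonian circle packings is false}, Ann. of Math.
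200 (2024).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc., 2004.

\bibitem{Li} Yu. V. Linnik, \emph{The Dispersion Method in Binary Additive
Problems}, Amer. Math. Soc., 1963.

\bibitem{RS} J. Rickards and K. E. Stange, \emph{Eisenstein circle packings and
the Eisenpint Schmidt arrangement}, arXiv:2605.16053.

\bibitem{Sa} P. Sarnak, \emph{Letter to J. Lagarias about integral Apollonian
packings}, 2007.

\bibitem{St} K. E. Stange, \emph{Visualizing the arithmetic of imaginary
quadratic fields}, Int. Math. Res. Not. (2018).

\bibitem{Vi} I. Vinogradov, \emph{Effective bisector estimate with application to
Apollonian circle packings}, Int. Math. Res. Not. (2014).

\bibitem{Zh} X. Zhang, \emph{On the local-global principle for integral
Apollonian $3$-circle packings}, J. Reine Angew. Math. 737 (2018);
arXiv:1312.4650.

\end{thebibliography}

\end{document}
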